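# A short proof of the shooting star theorem, and a polynomial-time algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, García, Parada, Vogtenhuber and Weinberger proved that every simple drawing of $K_{m,n}$ has a plane spanning tree containing all edges at a prescribed vertex. We give a simpler, self-contained proof whose inductive step uses at most three triangles. It also yields a polynomial-time algorithm for finding the tree, which answers an open problem of those authors.

## 1. Introduction

In a *simple drawing* of a graph on the sphere (or in the plane), the vertices are distinct points and each edge is a simple arc that joins its ends and contains no other vertex. Any two edges share at most one point, which is either a common end or a proper crossing. A *shooting star rooted at $r$* is a crossing-free spanning tree that contains every edge incident to $r$.

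**Theorem 1** (Aichholzer, García, Parada, Vogtenhuber, Weinberger [1]). *For every simple drawing of $K_{m,n}$ and every vertex $r$, the drawing contains a shooting star rooted at $r$.*

**Previous work.** The cases of $K_{2,n}$, $K_{3,n}$ and outer drawings were settled in [2]. The only proof of the general case that we know of is the one in [1]. It gives an algorithm whose running time, as its authors note, might be exponential. They ask whether a plane spanning tree can be found in polynomial time [1, Open Problem 1], and they show that this is possible for outer drawings and for monotone drawings.

We keep the outline of [1]. One deletes a neighbour $b$ of $r$, applies induction, and repairs the crossings with $rb$, starting with the one nearest to $b$. A repair either joins some vertices to $b$ or uses the induction hypothesis again.

Most of the work in [1] goes into the second kind of repair. It takes place in a region obtained by cutting out an unbounded number of pieces. There is one piece $W_\xi$ for each edge at $r$ crossed by an auxiliary edge. A further piece $W_\eta$, defined in two subcases, handles the edges that cross $rb$ in the opposite direction.

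**What is new.** We remove this construction.

1. We *cut off* the offending edges where they reach $rb$. The structure we maintain is then crossing-free throughout, and $W_\eta$ and its subcases disappear.
2. We use only the *first* edge that enters a certain triangle, whether or not it is incident to $r$. A single triangle then replaces the whole family $W_\xi$.
3. We choose the initial triangle by maximality, so we need no notion of clockwise and counterclockwise crossings.

The resulting subproblems are simple enough that only $O(n^3)$ of them can occur. This solves the open problem.

**Theorem 2.** *Given a simple drawing of $K_{m,n}$ and a vertex $r$, a shooting star rooted at $r$ can be computed in polynomial time.*

## 2. Conventions

We work on the sphere. Call the $m$ vertices in the class of $r$ *red* and the other $n$ vertices *blue*. Edges are directed from red to blue. The edges at $r$ are the *spokes*, and the red vertices other than $r$ are the *leaves*. A shooting star consists of the spokes and one edge from each leaf, with no crossings.

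For points $p,q$ on an arc $e$, we write $e[p,q]$ for the subarc between them, with round brackets to omit an end. The *sides* of a Jordan curve are the two closed discs that it bounds. From topology we use only the Jordan–Schoenflies theorem and the fact that an arc through a disc, joining two boundary points, splits it into two discs.

**Trap principle.** *Let the boundary of a disc $X$ contain a final segment $e[s,d]$ of an edge $e$, and call $e(s,d]$ the gate. Let $\alpha$ be an edge, or an initial segment of one, that starts outside $X$ and meets $\partial X$ at most in the gate. If $\alpha$ crosses the gate, it ends in the interior of $X$. Otherwise it meets $X$ at most in its last point.*

This holds because $\alpha$, after crossing $e$, cannot meet $e$ again.

## 3. Proof of Theorem 1

We use induction on $n$. For $n=1$ the whole drawing is a shooting star. Let $n\ge2$ and fix any blue vertex $b$.

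Consider an edge from a leaf that crosses no spoke, except possibly $rb$. If it does not cross $rb$, call it a *link*. If it does, its initial segment up to that crossing is a link, which we call a *stub*. A *system* consists of one link from each leaf, the links being disjoint except for common blue ends.

A system exists: delete $b$, apply the induction hypothesis, and cut off the edges that cross $rb$. A system without stubs, together with the spokes, is a shooting star. So it suffices to turn a system that has a stub into a system with fewer stubs. From now on, "link" and "stub" refer to the given system.

### The triangle $\Delta$

Let $\sigma$ be the stub whose end $x$ is nearest to $b$ along $rb$. Say it is an initial segment of the edge $wt$. If an edge $e\neq rb$ at $b$ meets $\sigma$ in a point $y$, then
$$e[y,b]\ \cup\ \sigma[y,x]\ \cup\ rb[x,b]$$
is a Jordan curve. Let $\Delta(e)$ be its side not containing $r$. For example, $e=wb$ gives $y=w$, so $w\in\Delta(wb)$.

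Fix $e$ and $y$ so that $\Delta=\Delta(e)$ is inclusion-maximal among those of these triangles that contain $w$. Note that $rb[r,x)$ lies outside $\Delta$.

**(1)** *For every leaf $u\in\Delta$, the edge $ub$ lies in $\Delta$.*

Otherwise $ub$, which crosses neither $e$ nor $rb$, leaves $\Delta$ at a point $y'\in\sigma(y,x)$. The arc $ub[y',b]$ then splits the exterior of $\Delta$ into two regions. The one with $x$ on its boundary contains $rb[r,x)$, so its complement is $\Delta(ub)$. Thus $\Delta(ub)\supsetneq\Delta$, contradicting maximality. This proves (1).

Apart from $\sigma$ and $rb$, a link or spoke can meet $\partial\Delta$ only in the gate $e(y,b]$. Say that it *enters* if it crosses this gate into $\Delta$.

### Case 1: no link or spoke enters

By the trap principle, the spokes other than $rb$ and the links of the leaves outside $\Delta$ meet $\Delta$ at most in $b$. Replace the link of each leaf $u\in\Delta$ by $ub$. By (1) the result is a system. The stub $\sigma$ is gone and no stub is new.

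### Case 2: some link or spoke enters

Let $g$ be the one whose crossing $p$ with $e$ is nearest to $b$. It ends in the interior of $\Delta$, which misses $rb$. So $g$ is not a stub, and it ends at a blue vertex $c$. The spoke $rc$ must then enter too, say at $q$. Define:

- $P$ is the side of the Jordan curve $rb\cup e[q,b]\cup rc[r,q]$ that does not contain $c$.
- $W\subseteq\Delta$ is the triangle bounded by $e[q,p]\cup g[p,c]\cup rc[q,c]$. If $g=rc$, put $W=\emptyset$.
- $K=P\cup W$.

```
  +-------------------------------- r
  |                                 |
  |      P             o            |
  |                  g |            |     e
  |       b ---------- p ---------- q --------- w = y
  |       |            |     W      |           |
  |       |            +----------- c           |
  |       |      Δ                              |
  |  t .. x ------------------------------------+
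  |       |                   σ
  +-------+
      rb
```

*Figure. Case 2, drawn with $y=w$. The large rectangle is $\Delta$ and contains $W$. The dots show the discarded part of the edge $wt$.*

The interior of $\Delta$ misses $\partial P$ and contains $c$, so it is disjoint from $P$. Hence, along $e(q,b)$, the discs $P$ and $\Delta$ lie on opposite sides of $e$. It follows that
$$\partial K\subseteq rb\cup rc\cup g[p,c]\cup e[p,b].$$
Let $B'$ be the set of blue vertices that are not in the interior of $K$. It contains $b$ and $c$.

**(2)** *We have $w\notin K$ and $t\notin B'$.*

Since $w\in\Delta\setminus\partial P$, we have $w\notin P$. Since $\sigma$ misses $\partial W$ and ends at $x\notin W$, we have $w\notin W$. The edge $wt$ crosses no spoke but $rb$ and meets $e$ only at $y$. So it meets $\partial P$ only in the crossing $x$, and therefore $t$ is in the interior of $P$.

**(3)** *The links of the leaves in $K$, and the spokes to the blue vertices not in $B'$, lie in $K$.*

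No link or spoke crosses $rb$, $rc$ or $g$, and if $g$ is a link then $g[p,c]\subseteq W$. So a link could leave $K$ only by crossing $e(p,b)$ into $\Delta$, which the choice of $p$ forbids. A spoke starts outside $\Delta$, so for the same reason it cannot cross $e(p,b)$ at all. Thus every spoke other than $rb$ and $rc$ meets $\partial K$ only in $r$. This proves (3).

By (2), $|B'|<n$. The induction hypothesis gives a shooting star $T$ rooted at $r$ in the subdrawing induced by $B'$ and all red vertices.

**(4)** *The edge $f$ of $T$ at a leaf outside $K$ meets $K$ at most in $b$ or $c$.*

The edge $f$ crosses neither $rb$ nor $rc$, and it does not end in the interior of $K$. By the trap principle for $P$, with gate $e(q,b]$, it meets $P$ at most in $b$. In particular, it misses $e[q,p]$. If $W\neq\emptyset$, the trap principle for $W$, with gate $g(p,c]$, now shows that $f$ meets $W$ at most in $c$.

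Keep the links of the leaves in $K$, and give every other leaf its edge in $T$. The new edges cross neither each other nor the spokes to $B'$. By (3) and (4), they miss the remaining spokes and meet the kept links only in blue ends. So we have a system. Since $w\notin K$, the stub $\sigma$ is gone, and no stub is new. ∎

## 4. Proof of Theorem 2

The drawing is given by its planarization. This is the plane graph obtained by turning the crossings into vertices, with each segment labelled by the edge that contains it. Its size is $L=O(m^2n^2)$.

We saw in the proof of (3) that every spoke other than $rb$ and $rc$ meets $\partial K$ only in $r$. Near $r$, the set $K$ is one of the two angles between $rb$ and $rc$. Hence $B'$ consists of $b$, $c$, and the blue vertices whose spokes leave $r$ in the other angle.

Number the blue vertices $b_1,\dots,b_n$ in the cyclic order of their spokes around $r$. Let $\mathcal F$ consist of the singletons $\{b_j\}$ and the sets
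$$B(i,k,j)=\{b_i,b_{i+1},\dots,b_k\}\cup\{b_j\},\qquad 1\le i\le k<j\le n.$$
This family has $O(n^3)$ members, one of which is the set of all blue vertices. For each $A\in\mathcal F$, in order of increasing size, we compute and store a shooting star rooted at $r$ in the subdrawing induced by $A$ and all red vertices.

Singletons are trivial. For $A=B(i,k,j)$, run the proof of Section 3 on this subdrawing with $b=b_j$. The proof uses the induction hypothesis in two places.

- The initial system needs the blue set $\{b_i,\dots,b_k\}$. This is a singleton or equals $B(i,k-1,k)$.
- Case 2 needs the blue set $B'$. If $c=b_l$, the description above shows that $B'$ is $B(i,l,j)$ or $B(l,k,j)$. By (2), it is a proper subset of $A$.

In both places the required shooting star has already been stored.

For each $A$ there are fewer than $m$ repairs, since each repair removes a stub. Every Jordan curve in the proof is a cycle of the planarization, so a graph search finds its sides in time $O(L)$. To choose $\Delta$, compute the fewer than $m$ triangles $\Delta(e)$ and, among those containing $w$, take one with the most faces of the planarization. Such a triangle is inclusion-maximal. The rest of the repair takes time $O(L)$.

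The total running time is therefore $O(m^2n^3L)$, which is polynomial. ∎

## References

[1] O. Aichholzer, A. García, I. Parada, B. Vogtenhuber and A. Weinberger. Shooting stars in simple drawings of $K_{m,n}$. In *Graph Drawing and Network Visualization (GD 2022)*, Springer, pp. 49–57. doi:10.1007/978-3-031-22203-0_5; arXiv:2209.01190. Preliminary version: Simple drawings of $K_{m,n}$ contain shooting stars, *EuroCG 2020*, paper 36.

[2] O. Aichholzer, I. Parada, M. Scheucher, B. Vogtenhuber and A. Weinberger. Shooting stars in simple drawings of $K_{m,n}$. In *35th European Workshop on Computational Geometry (EuroCG 2019)*.
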